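\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Br}{\mathbb{B}^n(r)}
\newcommand{\bd}{{\partial\Sigma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Minimal M\"obius bands in spherical caps]{A short proof of rotational symmetry for free boundary minimal M\"obius bands in spherical caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spezia proved that a free boundary minimal M\"obius band immersed in a spherical cap by first Steklov eigenfunctions is intrinsically rotationally symmetric. We give a short proof, based on Green's formula, two explicit conformal vector fields and one Dirichlet problem on a flat cylinder. It does not use the second variation of area. The same two fields give his Morse index estimate in a few lines. We also prove, by a shooting argument, that such a band exists in $\mathbb{B}^4(r)$ for every $0<r<\pi/2$.
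\end{abstract}

\maketitle

\section{Introduction}

Minimal submanifolds of spheres and balls can be recognized by an eigenvalue equation. By a theorem of Takahashi \cite{Ta}, an isometric immersion $\Phi:\Sigma^k\to\Sp^n\subset\R^{n+1}$ is minimal exactly when $\Delta\Phi+k\Phi=0$. For free boundary minimal submanifolds of the Euclidean ball the corresponding equation is the Steklov problem, and Fraser and Schoen \cite{FS11,FS16} built their theory of extremal metrics on this fact.

Lima and Menezes \cite{LM} carried the theory over to the spherical caps
\[
\Br=\{x\in\Sp^n : x_0\ge\cos r\},
\]
centered at $e_0=(1,0,\dots,0)$; see also Medvedev \cite{Me}. Throughout, $\Sigma$ is compact and connected with nonempty boundary, $\nu$ is its outward unit conormal, and all maps are smooth up to the boundary. An isometric immersion $\Phi=(\phi_0,\dots,\phi_n):(\Sigma^k,g)\to\Br$ with $\phi_0=\cos r$ on $\bd$ is minimal with free boundary if and only if
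\begin{equation}\label{eq:fb}
\Delta\Phi+k\Phi=0\ \text{ in }\Sigma,\qquad
\partial_\nu\Phi=\frac{(\cos r)\Phi-e_0}{\sin r}\ \text{ on }\bd .
\end{equation}

Let $k=2$ and $0<r<\pi/2$. The \emph{Steklov eigenvalues} (with frequency $2$) are the numbers $\sigma_0<\sigma_1\le\sigma_2\le\cdots$, listed with multiplicity, for which
\[
\Delta f+2f=0\ \text{ in }\Sigma,\qquad \partial_\nu f=\sigma f\ \text{ on }\bd
\]
has a nonzero solution. They form the spectrum of a self-adjoint Dirichlet-to-Neumann operator on $L^2(\bd)$. By \eqref{eq:fb}, $\phi_0$ solves this problem with $\sigma=-\tan r$, and $\phi_1,\dots,\phi_n$ solve it with $\sigma=\cot r$. One says that $\Phi$ is an \emph{immersion by first Steklov eigenfunctions} if $\sigma_0=-\tan r$ and $\sigma_1=\cot r$. Such immersions arise from the metrics that maximize $(\sigma_0\cos^2r+\sigma_1\sin^2r)|\bd|+2|\Sigma|$; see \cite[Theorem B]{LM}.

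Annuli and M\"obius bands immersed in the Euclidean ball by first eigenfunctions were classified in \cite{FS16}, and annuli in caps in \cite{LM}. Recent proofs of the uniqueness of the critical catenoid proceed by verifying this spectral hypothesis; see \cite{PZ,Zhao} and the references there. Our subject is the theorem of Spezia \cite{Sp} on M\"obius bands in caps. By uniformization, every Riemannian M\"obius band has the form
\begin{equation}\label{eq:band}
\begin{gathered}
\Sigma=([-\ell,\ell]\times\Sp^1)/\tau,\qquad \tau(s,\theta)=(-s,\theta+\pi),\\
g=\rho(s,\theta)(ds^2+d\theta^2).
\end{gathered}
\end{equation}
It is \emph{intrinsically rotationally symmetric} if $\rho_\theta=0$.

\begin{thmA}[\cite{Sp}]
Let $0<r<\pi/2$. A M\"obius band $(\Sigma,g)$ that admits a free boundary minimal immersion into $\Br$ by first Steklov eigenfunctions is intrinsically rotationally symmetric.
\end{thmA}

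The guiding idea, here as in \cite{LM,Sp}, is due to Fraser and Schoen \cite{FS16}. One tests $\sigma_1$ with $\Phi_\theta$, after cancelling its boundary mean by a variation of negative energy. The difficulty is to produce enough such variations. In \cite{Sp}, following \cite{FS16}, this takes four steps:
\begin{itemize}
\item the second variation of area is evaluated on explicit normal fields, by a long boundary computation;
\item Obata's theorem and unique continuation are used to show that these fields are independent;
\item the Fredholm alternative for an inhomogeneous Cauchy--Riemann problem makes a hyperplane of them conformal;
\item the second variations of energy and area are compared.
\end{itemize}
We replace all four by a direct construction. Our variation is a combination $N-\gamma E$ of two conformal fields along $\Sigma$. The field $N$ satisfies a Robin condition, and $E$ is tangent to $\Sigma$ along $\bd$. As a result, each boundary integral in Green's formula vanishes by itself, and the constant $\gamma$ turns the interior term into a square. We also allow the conormal component of a variation to be any constant, not only zero. This removes the solvability condition: there is one variation for every vector of $\R^{n+1}$, as for closed surfaces in the work of Montiel and Ros \cite{MR}. The normal parts of our variations, and with them the constant $\gamma$, already appear in \cite{Sp}.

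For completeness we also prove the other two theorems stated in \cite{Sp}.

\begin{thmB}
For every $0<r<\pi/2$, some M\"obius band admits a free boundary minimal immersion into $\mathbb{B}^4(r)$ by first Steklov eigenfunctions.
\end{thmB}

As in \cite{Sp}, we use the differential equations introduced for the Klein bottle in \cite{JNP,EGJ}. We solve the boundary problem by shooting, because the explicit integration proposed in \cite{Sp} applies to only one initial value (Remark \ref{rmk:conic}).

\begin{thmC}[\cite{Sp}]
Let $r\in(0,\pi)$, $r\ne\pi/2$, and $k<n$. A free boundary minimal immersion $\Sigma^k\to\Br$ whose image lies in no linear hyperplane has Morse index at least $n$.
\end{thmC}

Section \ref{sec:index} introduces two conformal fields of the sphere and deduces Theorem C. Section \ref{sec:sym} proves Theorem A; from Section \ref{sec:index} it needs only the elementary identities of Subsection \ref{sub:fields}. Section \ref{sec:ode} proves Theorem B.

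\section{Conformal fields and the index estimate}\label{sec:index}

\subsection{Two conformal fields}\label{sub:fields}
Let $\Phi:\Sigma^k\to\Br$ be a free boundary minimal immersion, and put
\[
C=\cos r,\qquad S=\sin r,\qquad \kappa=\cot r,\qquad \gamma=\frac{C}{1+S}.
\]
We identify tangent vectors of $\Sigma$ with their images under $d\Phi$. Thus $S\nu=C\Phi-e_0$, and $\partial_T\nu=\kappa T$ for $T$ tangent to $\bd$. A map $V:\Sigma\to\R^{n+1}$ is differentiated componentwise. It splits as $V=V^\top+V^\perp+\ip V\Phi\Phi$, where $V^\perp$ is normal to $\Sigma$ in $\Sp^n$. We write $B$ for the second fundamental form of $\Sigma$ in $\Sp^n$.

Fix $a=(a_0,\dots,a_n)\in\R^{n+1}$ and let $\psi=\ip a\Phi$. The fields
\[
A=a-\psi\Phi,\qquad R=\psi e_0-\phi_0a
\]
are the restrictions to $\Sigma$ of a conformal gradient field and of a Killing field of $\Sp^n$. Note that $A^\perp=a^\perp$. We work with the combinations
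\begin{align*}
N&=A+CR=(1-C\phi_0)a-\psi(\Phi-Ce_0),\\
D&=CA+R=(C-\phi_0)a-\psi(C\Phi-e_0).
\end{align*}
Since $C\gamma=1-S$, we have $2\gamma-C\gamma^2=C$, and therefore
\begin{equation}\label{eq:square}
N-2\gamma D+C\gamma^2D=N-CD=S^2A .
\end{equation}

\begin{lemma}\label{lem:fields}
Along $\bd$,
\[
D=-S\psi\nu,\qquad \ip N\nu=-Sa_0,\qquad
\partial_\nu N-\kappa N=Sa_0\Phi-(\psi-Ca_0)\nu .
\]
\end{lemma}

\begin{proof}
The first identity holds because $\phi_0=C$. The second follows from $N=S^2A+CD$ and $\ip A\nu=\partial_\nu\psi=\kappa\psi-a_0/S$. For the third, use $\partial_\nu\phi_0=-S$ to get
\begin{align*}
\partial_\nu N&=CSa-(\kappa\psi-a_0/S)(\Phi-Ce_0)-\psi\nu,\\
\kappa N&=CSa-\kappa\psi(\Phi-Ce_0).
\end{align*}
Now subtract, and substitute $\Phi-Ce_0=S^2\Phi+CS\nu$.
\end{proof}

\subsection{The Morse index}
The Morse index is the index of the symmetric form
\[
\mathcal I(V,W)=-\int_\Sigma\ip{JV}W+\int_\bd\ip{\nabla^\perp_\nu V-\kappa V}W
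\]
on normal fields, where $J$ is the Jacobi operator. We use two classical facts. First, $JR^\perp=0$ and $Ja^\perp=ka^\perp$, by Simons \cite[Section 5.1]{Si}. Second, a solution of a smooth linear system with principal part $\Delta$ is zero if it vanishes on an open set or has zero Cauchy data on $\bd$ (unique continuation \cite{Ar}).

\begin{proof}[Proof of Theorem C]
Let $a\perp e_0$. By Lemma \ref{lem:fields}, along $\bd$ we have $D^\perp=0$, and $N^\top$ is tangent to $\bd$. Hence $B(\nu,N^\top)=(\kappa N^\top)^\perp=0$, and
\[
\nabla_\nu^\perp N^\perp=(\partial_\nu N)^\perp-B(\nu,N^\top)=\kappa N^\perp .
\]
So $\mathcal I(N^\perp,N^\perp)$, $\mathcal I(N^\perp,D^\perp)$ and $\mathcal I(D^\perp,D^\perp)$ have no boundary term. For $V=N^\perp-\gamma D^\perp$, identity \eqref{eq:square} gives
\[
\mathcal I(V,V)=-k\int_\Sigma\ip{a^\perp}{N-2\gamma D+C\gamma^2D}=-kS^2\int_\Sigma|a^\perp|^2 .
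\]
Since $V$ is linear in $a$, it remains to exclude $a^\perp\equiv0$ for a unit vector $a\perp e_0$.

In that case $D^\perp=R^\perp$ and $N^\perp=CR^\perp$ with $C\neq0$. The Jacobi field $R^\perp=\psi e_0^\perp$ then has zero Cauchy data, so it vanishes. As $|\nabla\psi|^2+\psi^2=1$, the set $\{\psi\ne0\}$ is dense, and so $e_0^\perp\equiv0$. Because $\partial_\nu\phi_0<0$, the maximum of $\phi_0$ is attained at an interior point $p$. There $e_0^\top=e_0^\perp=0$, so $\Phi(p)=e_0$. Near $p$ the gradient lines of $\phi_0$ are geodesics of $\Sp^n$ ending at $e_0$, so a neighborhood of $p$ lies in a great $k$-sphere. Thus $\ip b\Phi$ vanishes near $p$ for some $b\ne0$. It then vanishes everywhere, contrary to the hypothesis.
\end{proof}

\section{Rotational symmetry of free boundary minimal M\"obius bands}\label{sec:sym}

Let $0<r<\pi/2$, let $\Sigma$ be as in \eqref{eq:band}, and let $\Phi:(\Sigma,g)\to\Br$ be a free boundary minimal immersion. Put $\lambda=\sqrt\rho$. We identify $\bd$ with the circle $s=\ell$, where $\nu=\lambda^{-1}\partial_s$ and the length element is $\lambda\,d\theta$. Let $L=\Delta+2$. For maps $V,W:\Sigma\to\R^{n+1}$ consider the symmetric form
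\begin{equation}\label{eq:Q}
\begin{split}
Q(V,W)&=\int_\Sigma\big(\ip{dV}{dW}-2\ip VW\big)-\kappa\int_\bd\ip VW\\
&=-\int_\Sigma\ip{LV}W+\int_\bd\ip{\partial_\nu V-\kappa V}W .
\end{split}
\end{equation}
The spectral hypothesis enters only through the usual variational principle.

\begin{lemma}\label{lem:spec}
Suppose that $\Phi$ is an immersion by first Steklov eigenfunctions. If $\int_\bd V=0$, then $Q(V,V)\ge0$, and equality implies $LV=0$.
\end{lemma}

\begin{proof}
Since $L\phi_0=0$ and $\phi_0\ge C>0$, the first Dirichlet eigenvalue of $-\Delta$ exceeds $2$. So we may write $V=\hat V+U$ with $L\hat V=0$ and $U|_\bd=0$. Then $Q(\hat V,U)=0$, and $Q(U,U)>0$ unless $U=0$. The $\sigma_0$-eigenfunction $\phi_0$ is constant on $\bd$, so the components of $\hat V$ are orthogonal to it in $L^2(\bd)$. As $\sigma_1=\kappa$, this gives $Q(\hat V,\hat V)\ge0$.
\end{proof}

We need the action of $L$ on three kinds of fields. From $L\Phi=0$ and $\Delta(\psi\Phi)=2a^\top-4\psi\Phi$ we get
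\begin{equation}\label{eq:LA}
LR=0,\qquad LA=2a^\perp+4\psi\Phi .
\end{equation}
Call a tangent field $Z=u\Phi_s+v\Phi_\theta$ \emph{holomorphic} if $u_s=v_\theta$ and $u_\theta=-v_s$. With $\Delta_0=\partial_s^2+\partial_\theta^2$, these equations give $\Delta_0Z=(u\partial_s+v\partial_\theta+2u_s)\Delta_0\Phi$. Since $\Delta_0\Phi=-2\rho\Phi$, it follows that
\begin{equation}\label{eq:LZ}
LZ=-2\rho^{-1}(u\rho_s+v\rho_\theta+2u_s\rho)\,\Phi .
\end{equation}

Call $V:\Sigma\to\R^{n+1}$ \emph{admissible} if $\ip V\Phi=0$ on $\Sigma$ and $\ip V\nu$ is constant on $\bd$. By Lemma \ref{lem:fields}, $N$ is admissible for every $a\in\R^{n+1}$.

\begin{lemma}\label{lem:null}
If $V$ is admissible, then
\[
Q(\Phi_\theta,V)=0\qquad\text{and}\qquad Q(N,V)=-2\int_\Sigma\ip{a^\perp}V .
\]
\end{lemma}

\begin{proof}
The interior terms in \eqref{eq:Q} are given by \eqref{eq:LA} and \eqref{eq:LZ}, so we must show that the boundary terms vanish. Differentiating $\Phi_s=\lambda\nu$ along $\bd$ gives
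\[
\partial_\nu\Phi_\theta-\kappa\Phi_\theta=(\lambda_\theta/\lambda)\,\nu .
\]
The first boundary term is thus a multiple of $\int_0^{2\pi}\lambda_\theta\,d\theta=0$. By Lemma \ref{lem:fields}, the second is a multiple of $\sum_{i\ge1}a_i\int_\bd\phi_i$. For $i\ge1$, Green's formula gives $\int_\bd\phi_i=S\int_\bd(\phi_0\partial_\nu\phi_i-\phi_i\partial_\nu\phi_0)=0$.
\end{proof}

The field $D$ need not be admissible. We correct it by a holomorphic field.

\begin{lemma}\label{lem:Z}
For each $f\in C^\infty(\bd)$ there is a holomorphic field $Z$ on $\Sigma$, depending linearly on $f$, such that $\ip Z\nu-f$ is constant on $\bd$.
\end{lemma}

\begin{proof}
Let $c$ be the constant with $\int_0^{2\pi}(f-c)\lambda^{-1}d\theta=0$ on $s=\ell$. Let $u$ be the harmonic function on $[-\ell,\ell]\times\Sp^1$ that equals $\pm(f-c)/\lambda$ on $s=\pm\ell$. By uniqueness, $u\circ\tau=-u$. The integral $\int_0^{2\pi}u\,d\theta$ is affine in $s$ and vanishes at $s=\pm\ell$, hence for all $s$. So the closed, $\tau$-invariant form $u_s\,d\theta-u_\theta\,ds$ has zero period. Its primitive $v$ with $\iint v\,ds\,d\theta=0$ satisfies $v\circ\tau=v$. Then $Z=u\Phi_s+v\Phi_\theta$ is holomorphic, descends to $\Sigma$, and has $\ip Z\nu=\lambda u=f-c$ on $s=\ell$.
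\end{proof}

\begin{prop}\label{prop:neg}
There are admissible fields $W_a$, depending linearly on $a\in\R^{n+1}$, such that
\[
Q(W_a,W_a)=-2S^2\int_\Sigma|a^\perp|^2<0\qquad\text{for all }a\neq0 .
\]
\end{prop}

\begin{proof}
Take $Z$ from Lemma \ref{lem:Z} with $f=S\psi$, and set
\[
E=D+Z,\qquad W_a=N-\gamma E .
\]
Let $T$ be the unit tangent of $\bd$. By Lemma \ref{lem:fields}, along $\bd$ we have $E=m\nu+hT$ for a constant $m$ and a function $h$. In particular $E$ and $W_a$ are admissible.

The tensor $\ip{\partial_\xi E}\eta+\ip{\partial_\eta E}\xi$ on $T\Sigma$ is a multiple of $g$. Indeed, $A$ gives $-2\psi g$, the field $R$ gives $0$, and for $Z$ the claim is equivalent to the Cauchy--Riemann equations. Using $\partial_T\nu=\kappa T$, we obtain
\[
\ip{\partial_\nu E}\nu=\ip{\partial_TE}T=\kappa m+\partial_Th,\qquad
\ip{\partial_\nu E}T=-\ip{\partial_TE}\nu=\kappa h .
\]
Hence $\ip{\partial_\nu E-\kappa E}E=m\,\partial_Th$, whose integral over $\bd$ is zero. Since $E^\perp=D^\perp$, formulas \eqref{eq:Q}--\eqref{eq:LZ} give $Q(E,E)=-2C\int_\Sigma\ip{a^\perp}D$. Lemma \ref{lem:null} computes $Q(N,N)$ and $Q(N,E)$. Adding up and using \eqref{eq:square},
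\[
Q(W_a,W_a)=-2\int_\Sigma\ip{a^\perp}{N-2\gamma D+C\gamma^2D}=-2S^2\int_\Sigma|a^\perp|^2 .
\]

Suppose that $a\ne0$ and $a^\perp\equiv0$. Then $A$ is tangent to $\Sigma$, and $B(\xi,A)=(\partial_\xi A)^\perp=0$ for all $\xi$. As $B$ is trace-free and $\Sigma$ is a surface, $B=0$ wherever $A\ne0$, that is, away from the finitely many points where $\Phi=\pm a/|a|$. So $\Phi$ immerses $\Sigma$ in a great $2$-sphere. This is impossible, because $\Sigma$ is not orientable.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{lem:spec} and Proposition \ref{prop:neg}, the linear map $a\mapsto\int_\bd W_a$ from $\R^{n+1}$ to itself is injective. It is therefore onto, and we can choose $a$ with $\int_\bd(\Phi_\theta+W_a)=0$. Lemmas \ref{lem:spec} and \ref{lem:null}, applied with the admissible fields $\Phi_\theta$ and $W_a$, give
\[
0\le Q(\Phi_\theta+W_a,\Phi_\theta+W_a)=Q(W_a,W_a).
\]
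Hence $a=0$, and $\Phi_\theta$ achieves equality in Lemma \ref{lem:spec}. By \eqref{eq:LZ},
\[
0=L\Phi_\theta=-2\rho^{-1}\rho_\theta\,\Phi ,
\]
so $\rho_\theta=0$.
\end{proof}

\begin{rmk}
The proof also applies to annuli, and recovers the intrinsic symmetry in \cite[Theorem C]{LM}. In Lemma \ref{lem:Z}, choose $c$ so that the integrals of $(f-c)\lambda^{-1}d\theta$ over the two boundary circles add up to zero. Then $\int_0^{2\pi}u\,d\theta$ is constant in $s$, which suffices. In Proposition \ref{prop:neg}, the Gauss--Bonnet theorem excludes a totally geodesic annulus, since it would have curvature $1$ and boundary curvature $\kappa>0$.
\end{rmk}

\section{Existence of free boundary minimal M\"obius bands}\label{sec:ode}

\subsection{Reduction to an ODE}
Let $M=\operatorname{diag}(0,1,4)$. For a curve $P(s)=(x,y,z)$ in $\Sp^2$, put $\rho=y^2+4z^2$ and $\omega=y'z-yz'$, and consider the system
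\begin{equation}\label{eq:ode}
P''=(M-2\rho)P,\qquad |P'|^2=\rho .
\end{equation}
The following is a form of \cite[Proposition 2]{Sp}.

\begin{prop}\label{prop:red}
Let $0<r<\pi/2$, and let $P:[-\ell,\ell]\to\Sp^2$ solve \eqref{eq:ode}, with $x,z$ even and positive, and $y$ odd and positive on $(0,\ell]$. If $x(\ell)=\cos r$ and $\omega(\ell)=0$, then
\[
\Phi(s,\theta)=(x,\ y\cos\theta,\ y\sin\theta,\ z\cos2\theta,\ z\sin2\theta)
\]
is a free boundary minimal immersion of the band \eqref{eq:band} into $\mathbb B^4(r)$ by first Steklov eigenfunctions.
\end{prop}

\begin{proof}
The parities give $\Phi\circ\tau=\Phi$. By \eqref{eq:ode}, $\Phi$ induces the metric $\rho(ds^2+d\theta^2)$ and $\Delta\Phi+2\Phi=0$. Since $x''<0$ and $x'(0)=0$, we have $x\ge\cos r$ and $x'(\ell)<0$. The condition $\omega(\ell)=0$ says that $\Phi_s$ lies in the span of $\Phi$ and $e_0$ at $s=\ell$. As $\Phi_s\perp\Phi$ and $\ip{\Phi_s}{e_0}<0$, it is a positive multiple of $(\cos r)\Phi-e_0$. This proves \eqref{eq:fb}.

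Let $f_0=x$, $f_1=y$, $f_2=z$. For $j\ge3$, let $f_j$ solve $f_j''=(j^2-2\rho)f_j$ with the same initial data at $s=0$ as $f_{j-2}$. Then $f_j\cos j\theta$ and $f_j\sin j\theta$ are $\tau$-invariant solutions of $Lf=0$. For $j\ge1$, the Wronskian $w_j=f_{j+2}'f_j-f_{j+2}f_j'$ satisfies
\[
w_j(0)=0,\qquad w_j'=4(j+1)f_jf_{j+2}.
\]
If $f_j>0$ on $(0,\ell]$, the quotient $f_{j+2}/f_j$ starts at $1$ and increases as long as it is positive. By induction, $f_j>0$ and $w_j>0$ on $(0,\ell]$ for all $j\ge1$. Hence the Fourier basis of $L^2(\bd)$ diagonalizes the Steklov problem, with eigenvalues
\[
\mu_j=\frac{f_j'(\ell)}{\sqrt{\rho(\ell)}\,f_j(\ell)},\qquad \mu_{j+2}>\mu_j\quad(j\ge1).
\]
By \eqref{eq:fb}, $\mu_0=-\tan r$ and $\mu_1=\mu_2=\cot r$. These are therefore $\sigma_0$ and $\sigma_1$.
\end{proof}

\subsection{The shooting argument}
For $0\le t\le\sqrt3/2$, let $P_t:\R\to\Sp^2$ solve
\begin{gather*}
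P''=MP-\big(|P'|^2+\ip{MP}P\big)P,\\
P(0)=(\sqrt{1-t^2},0,t),\qquad P'(0)=(0,2t,0).
\end{gather*}
This is C.~Neumann's equation for a particle on $\Sp^2$ in a quadratic potential. The energy $|P'|^2-\ip{MP}P$ is conserved and is initially zero. So $P_t$ exists for all $s$ and solves \eqref{eq:ode}. By uniqueness, $x,z$ are even and $y$ is odd.

\begin{lemma}\label{lem:ell}
Let $0<t<\sqrt3/2$. Then $z>0$ everywhere, and $\omega$ has a first positive zero $\ell(t)$. Moreover $y>0$ on $(0,\ell(t)]$, and $\ell(t)$ is continuous in $t$.
\end{lemma}

\begin{proof}
Let $\eta=xz'-x'z$. By \eqref{eq:ode}, $\eta'=4xz$ and $\omega'=-3yz$. We use $F=z^2-\eta^2/4-\omega^2/3$, one of Uhlenbeck's first integrals of the Neumann system \cite{Uh}. It is constant because
\[
F'=2zz'-2xz\eta+2yz\omega=2z^2(xx'+yy'+zz')=0 .
\]
So $z^2\ge F=t^2(1-4t^2/3)>0$.

Now $\omega(0)=2t^2>0$ and $(y/z)'=\omega/z^2$. If $\omega$ were positive on $[0,\infty)$, then $yz=(y/z)z^2$ would have a positive lower bound on $[1,\infty)$. This would force $\omega\to-\infty$, so $\ell(t)$ exists. Since $y/z$ increases on $[0,\ell(t)]$, we have $y>0$ on $(0,\ell(t)]$. Thus $\omega'(\ell(t))<0$, and a simple first zero depends continuously on $t$.
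\end{proof}

\begin{proof}[Proof of Theorem B]
The function $m(t)=\min_{[0,\ell(t)]}x$ is continuous on $(0,\sqrt3/2)$. We examine it near the two endpoints.

As $t\to0$, $P_t$ tends locally uniformly to the constant curve $(1,0,0)$, so $\rho\to0$. By \eqref{eq:ode}, $(y,z)/t\to(2\sinh s,\cosh2s)$ in $C^1([0,1])$, and
\[
\omega/t^2\to2\cosh s\,(1-2\sinh^2s).
\]
This limit is negative at $s=1$. Hence $\ell(t)<1$ for small $t$, and $m(t)\to1$.

For $t=\sqrt3/2$ the solution is the profile of the Veronese surface:
\[
P=\Big(\frac{1-3\tanh^2s}{2},\ \frac{\sqrt3\,\sinh s}{\cosh^2s},\ \frac{\sqrt3}{2\cosh^2s}\Big),\qquad \rho=\frac3{\cosh^2s}.
\]
Here $\omega=2z^2\cosh s>0$ and $x(1)<0$. So $\ell(t)>1$ and $m(t)<0$ for $t$ close to $\sqrt3/2$.

By the intermediate value theorem, $m(t)=\cos r$ for some $t$. For this $t$, the function $x$ is positive on $[0,\ell(t)]$, hence concave and decreasing there. So $x(\ell(t))=\cos r$, and Proposition \ref{prop:red} applies.
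\end{proof}

\begin{rmk}\label{rmk:conic}
The construction in \cite[Section 4.2]{Sp} assumes that $P_t$ stays on the conic $t^2y^2-(3-4t^2)(z^2-t^2)=0$. Along $P_t$, the second derivative of the left side at $s=0$ equals $-8t^2(1-t^2)(3-8t^2)$. For $0<t<1$ the assumption can therefore hold only when $t^2=3/8$, the value that gives the Klein bottle of \cite{JNP,EGJ}. This does not affect Theorems A and C.
\end{rmk}

\end{document}
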